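\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof for powers of Hamiltonian cycles in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio, Martin and Molla showed that an $n$-vertex multipartite graph with no part larger than $n/r$ contains the $(r-1)$-st power of a Hamiltonian cycle, provided that each vertex is joined to a $1-1/r+o(1)$ fraction of each part other than its own. We give a short elementary proof. Most of the cycle is built by a greedy algorithm, and the only result we quote is the Chernoff bound.
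\end{abstract}

\maketitle

\section{Introduction}

The $(r-1)$-st power of a cycle is called an \emph{$(r-1)$-cycle}. Thus a graph has a Hamiltonian $(r-1)$-cycle when its vertices can be ordered cyclically so that any $r$ consecutive ones form a clique. When $r$ divides the number of vertices, cutting this ordering into blocks gives a perfect $K_r$-tiling.

In a graph on $n$ vertices, minimum degree $(1-\frac1r)n$ forces a perfect $K_r$-tiling if $r$ divides $n$ (Hajnal and Szemer\'edi \cite{HS}), and a Hamiltonian $(r-1)$-cycle if $n$ is large (Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS2}). Fischer \cite{F} proposed a multipartite version of the first result. It was established asymptotically by Keevash and Mycroft \cite{KM} and by Lo and Markstr\"om \cite{LM}.

For a $k$-partite graph $G$ with ordered partition $\cP=(V_1,\dots,V_k)$, write $\delta_\cP(G)$ for the minimum of $\deg(v,V_i)/|V_i|$ over all $i\in[k]$ and $v\notin V_i$. Our subject is the following common extension of the asymptotic forms of these results.

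\begin{theorem}[DeBiasio, Martin and Molla \cite{DMM}]\label{thm:main}
Let $k\ge r\ge2$ and $0<\gamma\le\frac1r$, and let $n$ be sufficiently large in terms of $r$ and $\gamma$. Suppose that $G$ is an $n$-vertex $k$-partite graph with ordered partition $\cP=(V_1,\dots,V_k)$, that no part has more than $n/r$ vertices, and that
\[
\delta_\cP(G)\ge1-\frac1r+\gamma .
\]
Then $G$ has a Hamiltonian $(r-1)$-cycle.
\end{theorem}

The proof in \cite{DMM} uses the regularity lemma, the blow-up lemma and a theorem on fractional tilings, together with a lengthy reduction to the balanced $r$-partite case. Lang and Sanhueza-Matamala \cite{LS} derived the case of equal parts, in a stronger bandwidth form, from their general theory of Hamilton frameworks. We know of no other proof of the full statement. In the non-partite setting, Wang and Wei \cite{WW} recently gave a regularity-free argument. It enlarges a tiling by means of copies of $K_{r+1}$, which an $r$-partite graph does not have.

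Like \cite{DMM}, we reduce to the balanced case and use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The absorber itself is also the one from \cite{DMM}. The proof becomes short because of three changes.
\begin{itemize}
\item We cover almost all vertices by extending one path greedily, with a potential function that preserves the degree condition in the unused set. This replaces the regularity lemma, the blow-up lemma, the fractional tiling and the reservoir.
\item The reduction to the balanced case comes from writing the parts down the columns of a table and reading across. This settles at once the divisibility, the sizes of the balanced pieces and their order.
\item Connecting paths are written down explicitly, with no induction on $r$, and the absorbing path is built without connections.
\end{itemize}
Other borrowed ideas are credited where they are used.

\section{Observations, definitions and tools}\label{sec:tools}

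Throughout, $r\ge2$ and $0<\gamma\le\frac1r$. The word ``large'' means large in terms of $r$, $\gamma$ and any other constants in the statement. We begin with a reduction from \cite{DMM}.

\begin{observation}\label{obs:merge}
In Theorem~\ref{thm:main} we may assume that
\begin{equation}\label{eq:sizes}
|V_1|\ge\dots\ge|V_k|,\qquad |V_{k-1}|>\frac n{2r}\qquad\text{and}\qquad k\le2r .
\end{equation}
\end{observation}

\begin{proof}
If two parts have at most $n/r$ vertices in total, merge them and delete the edges between them. This preserves the hypotheses. When no such pair is left, sort the parts by size. Then $2|V_{k-1}|\ge|V_{k-1}|+|V_k|>n/r$, and hence $k-1<2r$.
\end{proof}

Most of the work takes place in an $r$-partite graph $H$ with ordered partition $(W_1,\dots,W_r)$. For $U\subseteq V(H)$ we write $U_i=U\cap W_i$.

\begin{definition}[Row/walk/path]
A \emph{row} is a sequence $v_1\dots v_r$ with $v_i\in W_i$ for all $i$. It is a \emph{clique row} if its terms are pairwise adjacent. A \emph{walk} is a concatenation of rows in which any two terms at most $r-1$ places apart are adjacent. A \emph{path} is a walk whose terms are distinct. We often identify a path with its vertex set.
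\end{definition}

Being a walk is a condition on pairs of consecutive rows. So walks can be glued along a common end row, and a stretch of rows in a walk can be replaced by any walk with the same first and last rows. Also, if $M$ is any block of $r$ consecutive terms of a walk, then \emph{doubling} $M$, that is, replacing it by $MM$, gives a walk with the same first and last rows.

\begin{definition}[Balanced/good]
A set $U\subseteq V(H)$ is \emph{balanced of height $u$} if $|U_i|=u$ for all $i$. It is \emph{$(u,\gamma)$-good} if moreover, for all $i$, each vertex of $V(H)\setminus W_i$ has at most $(\frac1r-\gamma)u$ non-neighbors in $U_i$.
\end{definition}

Note that this condition applies also to vertices outside $U$.

\begin{fact}\label{fact:good}
Let $U$ be $(u,\gamma)$-good.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} Any $r$ or fewer vertices outside $W_i$ have at least $\gamma u$ common neighbors in $U_i$.
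\item\label{G2} Deleting $d\le\gamma u$ vertices from each $U_i$ leaves a $(u-d,\gamma/2)$-good set, and $u-d\ge u/2$.
\end{enumerate}
\end{fact}

\begin{proof}
For \ref{G1}, at most $(1-r\gamma)u$ vertices are excluded. For \ref{G2}, note that $\gamma\le\frac12$ and $(\frac1r-\frac\gamma2)(1-\gamma)\ge\frac1r-\gamma$.
\end{proof}

To turn walks into paths we use the counting form of a theorem of Erd\H os \cite{E}, with its standard proof.

\begin{lemma}[Cloning]\label{lem:clone}
Let $h,t$ be positive integers, let $0<c\le1$ and let $u\ge(ht)^2c^{-t^h}$. Let $D_1,\dots,D_h$ be sets of size $u$, and let $\cF\subseteq D_1\times\dots\times D_h$ have size at least $cu^h$. Then there are at least $\frac12c^{t^h}u^{ht}$ arrays $(v_j^a)_{j\in[h],\,a\in[t]}$ with distinct entries such that $(v_1^{a_1},\dots,v_h^{a_h})\in\cF$ for all $a_1,\dots,a_h\in[t]$.
\end{lemma}

\begin{proof}
Let $d(v_2,\dots,v_h)$ be the proportion of $v_1\in D_1$ with $(v_1,\dots,v_h)\in\cF$. Consider the family of all $((v_1^1,\dots,v_1^t),v_2,\dots,v_h)$ such that $(v_1^a,v_2,\dots,v_h)\in\cF$ for every $a$. Its density in $D_1^t\times D_2\times\dots\times D_h$ is the average of $d^t$, which is at least $c^t$ by convexity. Apply the same step to the second coordinate of this family, and so on. After $h$ steps the density is at least $c^{t^h}$. The arrays with a repeated entry have density at most $\binom{ht}2/u\le\frac12c^{t^h}$.
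\end{proof}

We always use this lemma in the same way. We write down a sequence of fixed vertices and variables $v_1,\dots,v_h$, with each variable occurring at most $t$ times, which is a walk whenever $(v_1,\dots,v_h)\in\cF$. Given an array from the lemma, we \emph{clone} the sequence by putting $v_j^a$ in place of the $a$-th occurrence of $v_j$. The variable terms become distinct vertices. The result is still a walk: two terms at most $r-1$ places apart are never occurrences of the same variable, so a single member of $\cF$ gives both of them their new values.

Finally, we quote the following form of the Chernoff bound \cite{H}.

\begin{theorem}[Chernoff bound]\label{thm:chernoff}
If $\xi$ is a binomial variable with $m$ trials, or a hypergeometric variable with $m$ draws, then $\mathbb P(|\xi-\mathbb E\xi|\ge am)\le2e^{-2a^2m}$ for all $a>0$.
\end{theorem}

\section{Overview of the proof}

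The theorem follows from two lemmas. The first deals with balanced $r$-partite graphs.

\begin{lemma}[Balanced case]\label{lem:balanced}
Let $m$ be large. Suppose that $V(H)$ is the disjoint union of two clique rows $X,Y$ and an $(m,\gamma)$-good set $U$. Then $U$ has an ordering $P$ such that $XPY$ is a path.
\end{lemma}

The second gives a cyclic ordering of $V(G)$ which is already correct outside some intervals, each of which is an instance of the balanced case.

\begin{lemma}[Partitioning and sequencing]\label{lem:seq}
Let $G$ be as in Theorem~\ref{thm:main} and satisfy \eqref{eq:sizes}. Then $V(G)$ has a cyclic ordering containing disjoint intervals $X^jU^jY^j$, $j\in[\ell]$, with the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Any two vertices outside $U^1\cup\dots\cup U^\ell$ which are at most $r-1$ places apart are adjacent.
\item\label{A2} Each interval induces an $r$-partite graph, with an ordered partition for which $X^j$ and $Y^j$ are rows and $U^j$ is $(m_j,\gamma/2)$-good for some $m_j\ge\sqrt n$.
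\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:merge} we may apply Lemma~\ref{lem:seq}. The rows $X^j$ and $Y^j$ are cliques by \ref{A1}. By \ref{A2} and Lemma~\ref{lem:balanced}, we can reorder each $U^j$ so that $X^jU^jY^j$ becomes a path. Two vertices at most $r-1$ places apart now either lie on one of these paths or are covered by \ref{A1}. In both cases they are adjacent.
\end{proof}

Section~\ref{sec:lems} derives Lemma~\ref{lem:balanced} from three lemmas, which are proved in Sections~\ref{sec:con}--\ref{sec:cov}. Section~\ref{sec:seq} contains the proof of Lemma~\ref{lem:seq}.

\section{Statement of the principal lemmas}\label{sec:lems}

Each of the three lemmas continues a walk from its last row $X$ into a good set.

\begin{lemma}[Connecting lemma]\label{lem:connecting}
Let $u$ be large, let $U$ be $(u,\gamma)$-good, and let $X,Y$ be clique rows. Then $U$ contains a path $Q$ with $r+1$ rows such that $XQY$ is a walk.
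\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:absorbing}
There is $\alpha=\alpha(r,\gamma)\in(0,1)$ with the following property. Let $m$ be large, let $U$ be $(m,\gamma)$-good, and let $X$ be a clique row. Then $U$ contains a path $A$ with at most $\gamma m$ rows such that $XA$ is a walk and, for each balanced $L\subseteq U\setminus A$ of height at most $\alpha m$, some path with vertex set $A\cup L$ has the same first and last rows as $A$.
\end{lemma}

\begin{lemma}[Covering lemma]\label{lem:covering}
Let $0<\alpha<1$, let $m$ be large, and suppose that $|V(H)|\le m^2$. Let $U$ be $(m,\gamma)$-good and let $X$ be a clique row. Then $U$ contains a path $P$ such that $XP$ is a walk and $U\setminus P$ is $(u,\gamma/2)$-good for some $u$ with $\alpha m/2\le u\le\alpha m$.
\end{lemma}

The set left by the covering lemma is still good, so we can make the last connection inside it.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
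Take $\alpha$ and $A$ from Lemma~\ref{lem:absorbing}. By \ref{G2}, the set $U\setminus A$ is $(m',\gamma/2)$-good with $m/2\le m'\le m$. As $|V(H)|=r(m+2)\le(m')^2$, Lemma~\ref{lem:covering} extends $XA$ to a path $XAP$ such that $R=U\setminus(A\cup P)$ is $(u,\gamma/4)$-good with $\alpha m/4\le u\le\alpha m$. Lemma~\ref{lem:connecting} gives $Q$ in $R$ such that $XAPQY$ is a path. The set $L=R\setminus Q$ is balanced of height at most $\alpha m$, so we finish by replacing $A$ with the path on $A\cup L$ from Lemma~\ref{lem:absorbing}.
\end{proof}

\section{Proof of the Connecting Lemma (Lemma~\ref{lem:connecting})}\label{sec:con}

We bring in the vertices of a target clique one at a time. Connecting through chains of overlapping cliques goes back to \cite{KSS1}; see also \cite[Section 4]{WW}.

\begin{proof}[Proof of Lemma~\ref{lem:connecting}]
Choose $b_r,\dots,b_1$ in this order, with $b_i\in U_i$, so that $b_1\dots b_rY$ is a walk. Consider the sequence $XR_1\cdots R_{r+1}Y$, where
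\[
R_j=b_1\dots b_{j-1}\,a_{j,j}\dots a_{j,r}\quad(j\in[r])\qquad\text{and}\qquad R_{r+1}=b_1\dots b_r .
\]
Choose the vertices $a_{j,l}\in U_l$ from left to right. We require $a_{j,l}$ to be adjacent to the $r-1$ terms before it and, if $l>j$, also to $b_j$. By \ref{G1}, each of the $h=r+\binom{r+1}2$ choices can be made in at least $\gamma u$ ways.

To see that the sequence is a walk, it remains to check that an occurrence of $b_i$ in $R_{j+1}$, where $i\le j$, is adjacent to the $r-1$ terms before it. Each of these is either another vertex of the clique $b_1\dots b_r$, or some $a_{j,l}$ with $l>i$. If $i<j$, then $a_{j,l}$ is adjacent to $b_i$ because $b_i$ precedes it in $R_j$. If $i=j$, this was the extra requirement.

Apply Lemma~\ref{lem:clone} to the family of all outcomes, with $c=\gamma^h$ and $t=r$. Cloning turns $R_1\cdots R_{r+1}$ into the required path $Q$.
\end{proof}

\section{Proof of the Absorbing Lemma (Lemma~\ref{lem:absorbing})}\label{sec:abs}

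\begin{definition}
A path $S$ \emph{absorbs} a row $Z$ if the terms of $SZ$ can be rearranged into a walk with the same first and last rows as $S$.
\end{definition}

The next proof describes the absorber of \cite[Section 6]{DMM} in terms of doubling.

\begin{lemma}\label{lem:absorber}
There is $c=c(r,\gamma)\in(0,1)$ with the following property. Let $u$ be large, let $U$ be $(u,\gamma)$-good, let $X$ be a clique row, and let $Z=z_1\dots z_r$ be any row. Then $U$ contains at least $cu^{r(3r-1)}$ paths $S$ with $3r-1$ rows such that $XS$ is a walk and $S$ absorbs $Z$.
\end{lemma}

\begin{proof}
Choose rows $K_1,\dots,K_r$ in $U$, term by term from left to right, so that $XK_1\cdots K_r$ is a walk and every term of $K_i$ other than its $i$-th term $y_i$ is adjacent to $z_i$. By \ref{G1} there are at least $(\gamma u)^{r^2}$ outcomes. Regard the $r^2$ chosen terms as variables. Exactly $r$ terms lie between $y_i$ and $y_{i+1}$, so
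\[
K_1\cdots K_r=y_1M_1y_2M_2\cdots M_{r-1}y_r ,
\]
where $M_i$ is a block of $r$ consecutive terms of $K_iK_{i+1}$.

Form a walk $S_0$ from the walk $K_1K_1K_2K_2\cdots K_rK_r$ by doubling $M_i$ at the place where $K_i$ meets $K_{i+1}$, for each $i<r$. Next, let $K_i'$ be $K_i$ with $z_i$ in place of $y_i$, and put
\[
T_0=K_1K_1'K_1\;K_2K_2'K_2\;\cdots\;K_rK_r'K_r .
\]
This is also a walk, since the terms within $r-1$ places of $z_i$ are the terms of $K_i$ other than $y_i$. Both $S_0$ and $T_0$ begin with $K_1$ and end with $K_r$. In both, each $y_i$ occurs twice and every other variable occurs three times.

Apply Lemma~\ref{lem:clone} with $h=r^2$ and $t=3$. It gives at least $cu^{3r^2}$ arrays, where $c$ depends only on $r$ and $\gamma$. Cloning $XS_0$ and $T_0$ with the same array gives walks $XS$ and $T$. Here $S$ is a path with $3r-1$ rows, and $T$ is a rearrangement of $SZ$ with the same first and last rows as $S$. Since $S$ uses all but $r$ entries of the array, each $S$ arises from at most $u^r$ arrays.
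\end{proof}

\begin{example}
For $r=3$, name the variables so that $K_1K_2K_3=123\;456\;789$. Then $M_1=234$, $M_2=678$, and
\begin{align*}
S_0&=123\;\;123\;\;423\;\;456\;\;456\;\;786\;\;789\;\;789,\\
T_0&=123\;\;z_123\;\;123\;\;456\;\;4z_26\;\;456\;\;789\;\;78z_3\;\;789.
\end{align*}
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
Take $c=c(r,\gamma/2)$ from Lemma~\ref{lem:absorber}, and put $\alpha=c\gamma/(7r)$ and $N=\lfloor\gamma m/(3r)\rfloor$. For $j=1,\dots,N$, choose $S_j$ uniformly at random among the paths with $3r-1$ rows in the unused part of $U$ for which $XS_1\cdots S_j$ is a walk. By \ref{G2}, at each step the unused part is $(u,\gamma/2)$-good for some $u\ge m/2$. There are at most $u^{r(3r-1)}$ candidates for $S_j$. So Lemma~\ref{lem:absorber} shows that the step is possible and that, whatever the earlier choices, $S_j$ absorbs any given row $Z$ with probability at least $c$.

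The number of $S_j$ absorbing $Z$ therefore stochastically dominates a binomial variable with parameters $N$ and $c$. By Theorem~\ref{thm:chernoff}, it is less than $cN/2$ with probability at most $2e^{-c^2N/2}$. There are only $m^r$ rows in $U$, so we can fix an outcome in which each of them is absorbed by at least $cN/2\ge\alpha m$ of the $S_j$. Let $A=S_1\cdots S_N$.

Given $L$, split it into at most $\alpha m$ rows, and greedily assign to each row its own $S_j$ which absorbs it. Making all the corresponding replacements in $A$ gives the required path.
\end{proof}

\section{Proof of the Covering Lemma (Lemma~\ref{lem:covering})}\label{sec:cov}

The plan of growing a path while the unused vertices retain the degree condition appears in work of Cuckler and Kahn \cite{CK} and of Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO}, who follow a random walk defined by a fractional matching. We use instead an exponential potential, a familiar device from balancing games and derandomized rounding \cite{S,Y}. It gives large weight to the vertices of any non-neighborhood that is becoming too dense in the unused set. All we then need is an extension whose weight is nearly average or better.

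The next lemma provides one. Its greedy choice of a clique is adapted from the proofs of fractional tiling theorems by Farkas' lemma; see \cite{KM,LM,MMS}. We write $w(S)=\sum_{x\in S}w(x)$.

\begin{lemma}[Heavy extension]\label{lem:heavy}
Let $0<\eps\le1$, let $t=\lceil2r(r+1)/\eps\rceil$, and let $u$ be large. Let $U$ be $(u,\gamma)$-good, let $X$ be a clique row, and let $w\colon U\to[0,1]$. Then $U$ contains a path $S$ with $t$ rows such that $XS$ is a walk and $w(S)\ge t\,(w(U)/u-\eps)$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/(2r)$ and $\mu=w(U)/u\le r$. List each $U_i$ in order of non-increasing weight, and for $x\in(0,1]$ let $f_i(x)$ be the weight of its $\lceil xu\rceil$-th vertex. Since $f_i$ is non-increasing with values in $[0,1]$,
\[
\frac{w(U_i)}u=\int_0^1f_i(x)\,dx\le\eta+\frac1r\sum_{j=0}^{r-1}f_i\Big(\eta+\frac jr\Big).
\]
Summing over $i$ and averaging over all bijections $\pi\colon[r]\to\{0,\dots,r-1\}$, we find one with
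\[
\sum_{i=1}^rf_i\Big(\eta+\frac{\pi(i)}r\Big)\ge\mu-r\eta=\mu-\frac\eps2 .
\]
Build a clique row $K=v_1\dots v_r$ by choosing its terms in increasing order of $\pi(i)$, taking $v_i$ from the first $\lceil(\eta+\pi(i)/r)u\rceil$ vertices of $U_i$. The $\pi(i)$ terms chosen before $v_i$ exclude at most $\pi(i)u/r$ vertices, so at least $\eta u$ choices remain. This gives at least $(\eta u)^r$ clique rows, each of weight at least $\mu-\eps/2$.

Apply Lemma~\ref{lem:clone} to this family, and clone the sequence $KK\cdots K$ with $t-r-1$ rows. We get a path $T$ in $U$ all of whose rows have weight at least $\mu-\eps/2$. By \ref{G2} and Lemma~\ref{lem:connecting}, there is a path $Q$ in $U\setminus T$ with $r+1$ rows such that $XQT$ is a walk. For $S=QT$ we have
\[
w(S)\ge(t-r-1)\Big(\mu-\frac\eps2\Big)\ge t\Big(\mu-\frac\eps2\Big)-r(r+1)\ge t(\mu-\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
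Put $\eps=\alpha\gamma/16$ and $\lambda=\sqrt m$, and let $t$ be as in Lemma~\ref{lem:heavy}. Let $\cB$ be the family of all sets $W_i\setminus N(v)$ with $i\in[r]$ and $v\in V(H)\setminus W_i$, so that $|\cB|\le rm^2$. For a balanced set $R$ of height $u$, define
\[
\rho_B(R)=\frac{|B\cap R|}u\quad(B\in\cB)\qquad\text{and}\qquad\Phi(R)=\sum_{B\in\cB}e^{\lambda\rho_B(R)} .
\]
Starting with $P$ empty, we add $t$ rows to $P$ at a time. We keep $XP$ a walk, and we ensure that the unused set $R=U\setminus P$ and its height $u$ satisfy
\begin{equation}\label{eq:invariant}
\Phi(R)\le rm^2\exp\bigg(\lambda\Big(\frac1r-\gamma+\frac\gamma4\cdot\frac{m-u}m\Big)\bigg).
\end{equation}
This holds at the start because $U$ is $(m,\gamma)$-good. Whenever it holds, $R$ is $(u,\gamma/2)$-good, since for each $B\in\cB$,
\[
\rho_B(R)\le\frac{\log\Phi(R)}\lambda\le\frac1r-\frac{3\gamma}4+\frac{\log(rm^2)}{\sqrt m}\le\frac1r-\frac\gamma2 .
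\]
We stop as soon as $u\le\alpha m$, at which point $u\ge\alpha m-t\ge\alpha m/2$. So it suffices to carry out one step when $u>\alpha m$.

Let $p_B=e^{\lambda\rho_B(R)}/\Phi(R)$, so that $\sum_Bp_B=1$, and give each $x\in R$ the weight $w(x)=\sum_{B\ni x}p_B\in[0,1]$. Apply Lemma~\ref{lem:heavy}, with $\gamma/2$ in place of $\gamma$, to $R$, $w$ and the last row of $XP$. Append the resulting path $S$ to $P$. The change in $\rho_B$ is
\[
\Delta_B=\rho_B(R\setminus S)-\rho_B(R)=\frac{t\rho_B(R)-|B\cap S|}{u-t}.
\]
Put $\delta=t/(u-t)\le2t/(\alpha m)$, and note that $\lambda\delta\le\eps$ as $m$ is large. Each $B$ lies in a single part, so $|\Delta_B|\le\delta$. By the choice of $S$,
\[
\sum_Bp_B\Delta_B=\frac{t\,w(R)/u-w(S)}{u-t}\le\eps\delta .
\]
Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\frac{\Phi(R\setminus S)}{\Phi(R)}=\sum_Bp_Be^{\lambda\Delta_B}\le1+\lambda\eps\delta+\lambda^2\delta^2\le1+2\lambda\eps\delta\le\exp\Big(\frac{\lambda\gamma t}{4m}\Big).
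\]
Hence \eqref{eq:invariant} holds for $R\setminus S$, whose height is $u-t$.
\end{proof}

\section{Proof of the Partitioning and Sequencing Lemma (Lemma~\ref{lem:seq})}\label{sec:seq}

We first decide which part will supply each place of the cyclic ordering, using the wrap-around rule familiar from scheduling \cite{M}.

Write $n=qr+s$ with $0\le s<r$, so that $|V_i|\le q$ for all $i$. Take a table with $q$ horizontal \emph{lines}, consisting of $r$ full columns followed by one column which has cells only in the top $s$ lines. Going down each column in turn, from left to right, write the label $1$ in $|V_1|$ cells, then the label $2$ in $|V_2|$ cells, and so on. Order the cells cyclically by reading the lines from top to bottom, each from left to right. For example, $r=3$ and part sizes $5,4,4,3$ give
\[
\begin{array}{cccc}
1&2&3&4\\
1&2&3&\\
1&2&3&\\
1&2&4&\\
1&3&4&
\end{array}
\qquad\text{which is read as}\qquad 1234\;\;123\;\;123\;\;124\;\;134 .
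\]

\begin{claim}\label{clm:table}
Cells with the same label are at least $r$ places apart in the cyclic order. Moreover, the table splits into at most $k+1$ \emph{runs} of consecutive identical lines.
\end{claim}

\begin{proof}
The labels with $q$ copies come first, so each of them fills one column. Any other label either stays in one column, or occupies the bottom of one column and the top of the next, missing at least one line in between. Thus no label is repeated within a line. If a label occurs in two cyclically consecutive lines, then it stays in the same column, except that it may move one column to the right in passing from the last line to the first. Every line has at least $r$ cells, so each occurrence of a label is at least $r$ places before the next.

For the second statement, a line can differ from the line below it only if it contains the last written copy of some label.
\end{proof}

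\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Call a run \emph{long} if it has at least $\sqrt n+2$ lines. Fewer than $r$ lines have $r+1$ cells, so each line of a long run has exactly $r$ cells. A cell is \emph{inner} if it lies in a long run, but not in the first or last line of that run. All other cells are \emph{outer}. Since $k\le2r$, there are $O(\sqrt n)$ outer cells. In particular, some run is long.

We place the vertices of each $V_i$ in the cells labeled $i$, in three steps. The part $V_k$ goes first because it may be very small.
\begin{enumerate}[label=(\arabic*)]
\item Place $V_k$ in its cells uniformly at random.
\item Go once around the cyclic order, starting at the beginning of a line of inner cells. In each outer cell with a label $i\ne k$, place an unused vertex of $V_i$ which is adjacent to the vertices in all filled outer cells at most $r-1$ places away.
\item For each $i\ne k$, place the rest of $V_i$ in its remaining cells uniformly at random.
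\end{enumerate}
In step (2), at most $r-1$ of the relevant filled cells lie behind the current cell. Those ahead of it have label $k$, so by Claim~\ref{clm:table} there is at most one of them. By the same claim, none of these cells has label $i$. Their vertices therefore have at least $r\gamma|V_i|\ge\gamma n/2$ common neighbors in $V_i$, of which only $O(\sqrt n)$ have been used. So step (2) can always be completed. Two outer cells at most $r-1$ places apart do not both have label $k$, so the one filled later was filled in step (2), and their vertices are adjacent.

Let $X^j$, $U^j$ and $Y^j$ be the contents of the first line, the inner cells and the last line of the $j$-th long run. We have just verified \ref{A1}. The $r$ columns of this run lie in distinct parts of $G$, and we take them as the ordered partition in \ref{A2}. Then $X^j$ and $Y^j$ are rows, and $U^j$ is balanced of some height $m_j\ge\sqrt n$.

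It remains to show that $U^j$ is good. Consider one of its columns, with label $i$, and a vertex $v\notin V_i$. If $i=k$, the column is a uniformly random $m_j$-subset of $V_k$. If $i\ne k$, then conditionally on steps (1) and (2) it is a uniformly random $m_j$-subset of the rest of $V_i$, which has size $(1-o(1))|V_i|$ by \eqref{eq:sizes}. In both cases, the non-neighbors of $v$ make up at most a $\frac1r-\frac{3\gamma}4$ fraction of the set being sampled. By Theorem~\ref{thm:chernoff}, the probability that $v$ has more than $(\frac1r-\frac\gamma2)m_j$ non-neighbors in the column is at most $2e^{-\gamma^2\sqrt n/8}$. There are $O(n)$ choices for $j$, the column and $v$, so some outcome satisfies \ref{A2}.
\end{proof}

\section{Conclusion}

\subsection{The size of $n$}
In Sections~\ref{sec:con} and~\ref{sec:abs}, the parameters $h$ and $t$ of Lemma~\ref{lem:clone} depend only on $r$. So for fixed $r$, both $1/\alpha$ and the thresholds in those sections are polynomial in $1/\gamma$. In Section~\ref{sec:cov} we have $h=r$, while $t$ and $1/\eta$ are polynomial in $1/\gamma$. The proof therefore works for $n\ge\exp(\gamma^{-C})$ with $C=C(r)$, in place of the tower-type bound that comes from the regularity lemma.

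\subsection{Exact version}
DeBiasio, Martin and Molla ask for an exact form of Theorem~\ref{thm:main}. The argument here does not address this question, since it needs $\gamma>0$ both in \ref{G1} and to allow for the growth of the potential.

\end{document}
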